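\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UM}{\mathfrak U_{sm}}
\newcommand{\op}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[A short proof of threshold optimality]{Asymptotic harvesting in random
environments: a short proof of threshold optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A population follows a one dimensional diffusion and is harvested at a bounded
per-capita rate. Hening, Nguyen, Ungureanu and Wong proved that the almost sure
long-run yield is maximized by a threshold strategy, which takes nothing below a
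certain density and harvests at the maximal rate above it. We give a short proof
of their theorem that uses no value function, no Hamilton--Jacobi--Bellman
equation and no theorem of ergodic control. Its main step is a pointwise
inequality between two stationary densities, which turns a feedback strategy into
an explicit threshold strategy that does at least as well.

The proof covers all adapted strategies and every bound on the harvesting rate,
and it shows that the optimal feedback strategy is unique. We also show by an
example that the hypothesis of a unique maximum of the total growth rate has to
be read as a single peak.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the long run one can take from a population only what the population produces.
Production is low when individuals are scarce, and it is low again when they are
so crowded that competition dominates. A harvester therefore wants to hold the
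population at intermediate densities. In a random environment, and with a limited
harvesting capacity, this can be done only imperfectly, and one has to decide at
which densities the available effort should be spent.

Hening, Nguyen, Ungureanu and Wong (\cite[Theorem 2.1]{HNUW19}) answered this
question for a one dimensional diffusion with a general density-dependent growth
rate. Among all adapted harvesting rates with values in $[0,M]$, the best one for
the almost sure \textit{asymptotic yield} is \textit{bang-bang} with a single
threshold. As they explain, such strategies had been studied for the logistic
diffusion in \cite{AP81}, and shown to be optimal for a finite Markov chain in
\cite{A79}.

The proof in \cite{HNUW19} rests on the general theory of ergodic control
(\cite{ABG}). That theory supplies an optimal Markov strategy, its pathwise
optimality and, through a vanishing discount limit, a solution $V$ of the
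Hamilton--Jacobi--Bellman (HJB) equation. The authors then establish monotonicity
and growth bounds for $V$, analyze $V'$ at $0$ and at $\infty$, and go through the
ways in which $V'$ can cross the level $1$.

Later papers construct solutions of the HJB equation by hand. This is done for
unbounded harvesting rates in \cite{AH22, LLZ}. The work closest to ours is that of
Ekstr\"om, Mata and Saarinen (\cite{EMS26}), who allow a general diffusion
coefficient and a general state-dependent bound on the rate. They locate the
threshold from a first order condition, by studying the shapes of two auxiliary
functions. Since the resulting solution of the HJB equation need not be bounded
below, they verify optimality with a family of approximate solutions. Their
verification theorem (\cite[Section 5]{EMS26}) concerns the expected yield, and it
assumes that the fully harvested diffusion has a finite speed measure. In the
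present model this is an upper bound on $M$.

We prove the theorem of \cite{HNUW19} in full without any HJB equation, exact or
approximate. The yield $r$ of a feedback strategy is the stationary mean of the
production $p$. Let $(a,b)$ be the interval on which $p>r$. Stop harvesting below
$a$, harvest fully above $b$, and push the effort spent inside $(a,b)$ to the right
end of that interval. The result is a threshold strategy. Up to a constant factor,
the stationary density has gone up inside $(a,b)$ and down outside, so the yield
has not decreased. Strategies that depend on the past give nothing more, because
every limit of their occupation measures is a multiple of the stationary law of
some feedback strategy.

Several ingredients are known. The yield of a threshold strategy is written as a
mean of $p$ in \cite{AH22, EMS26}. Passing to limits of occupation measures, and
mixing two stationary laws, are standard ideas of ergodic control (\cite{BG88},
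\cite[Chapter 3]{ABG}); we prove the one dimensional statements that we need.
Comparing two integrals by matching sign changes is a classical device (see
\cite{KN63}). Our contribution is the rearrangement just described, which we have
not seen applied to this problem, and the observation that it makes the analysis of
the HJB equation unnecessary.

Section \ref{s:ergodic} contains the model and the theorem, which is proved in
Appendix \ref{a:proofs}. Section \ref{s:peaks} (proof in Appendix \ref{a:peaks})
explains how the hypothesis on $p$ must be read. Section \ref{s:logistic}
specializes to logistic growth, and Section \ref{s:disc} discusses the scope of the
method.

\section{Optimal ergodic harvesting}\label{s:ergodic}

Fix $\sigma>0$ and $M>0$, write $\R_{++}:=(0,\infty)$, and let $B$ be a standard
Brownian motion. An \textit{admissible strategy} is a measurable process $h$ with
values in $[0,M]$ that is adapted to the filtration of $B$. Under $h$ the population
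density solves
\begin{equation}\label{e:sde}
dX(t)=X(t)\big(\mu(X(t))-h(t)\big)\,dt+\sigma X(t)\,dB(t),\qquad X(0)=x_0>0.
\end{equation}
We denote by $\UM$ the set of Borel functions $v:\R_{++}\to[0,M]$. Each of them
defines a \textit{stationary Markov strategy} $h(t)=v(X(t))$. The \textit{threshold
strategies} are
\[
w_\eta(x):=\begin{cases}0&\mbox{if $0<x\leq\eta$},\\ M&\mbox{if $x>\eta$},\end{cases}
\qquad \eta\in\R_{++}.
\]
Our hypotheses on the per-capita growth rate are those of
\cite[Assumption 2.1]{HNUW19}.

\begin{asp}\label{A:1}
We require the following of $\mu:[0,\infty)\to\R$.
\begin{itemize}
\item It is locally Lipschitz and decreasing, with $\lim_{x\to\infty}\mu(x)=-\infty$.
\item The production $p(x):=x\mu(x)$ has a single peak: for some $\hat x$ it is
nondecreasing on $[0,\hat x]$ and nonincreasing on $[\hat x,\infty)$.
\end{itemize}
\end{asp}

\begin{rmk}
The model is well posed. Under an admissible or a stationary Markov strategy,
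\eqref{e:sde} has a unique local strong solution (\cite[Section 2.2]{ABG}). The
process $\ln X$ has additive noise, and its drift is bounded above everywhere and
bounded below on each half-line $(-\infty,c]$. Hence $X$ stays in $\R_{++}$ for all
time.
\end{rmk}

The amount harvested up to time $T$ is
\[
Y(T):=\int_0^T X(t)h(t)\,dt,
\]
and the \textit{asymptotic yield} is $\liminf_{T\to\infty}Y(T)/T$. We can now state
\cite[Theorem 2.1]{HNUW19}, with the meaning of optimality written out.

\begin{thm}\label{t:main}
Let Assumption \ref{A:1} hold and let $\mu(0)>\sigma^2/2$. There are constants
$x^*\in\R_{++}$ and $\rho^*>0$ with the following properties, whatever the initial
density $x_0>0$.
\begin{itemize}
\item[(i)] Under the threshold strategy $w_{x^*}$, almost surely
$\lim_{T\to\infty}Y(T)/T=\rho^*$.
\item[(ii)] Under any admissible strategy, almost surely
$\limsup_{T\to\infty}Y(T)/T\leq\rho^*$.
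\item[(iii)] Any $v\in\UM$ with asymptotic yield $\rho^*$ equals $w_{x^*}$ Lebesgue
almost everywhere.
\end{itemize}
Moreover,
\begin{equation}\label{e:bound}
\rho^*\leq x^*\mu(x^*)\leq\sup_{x\geq0}x\mu(x).
\end{equation}
\end{thm}

\begin{rmk}
Uniqueness cannot extend to all admissible strategies, since one may do anything
for a finite time and then switch to $w_{x^*}$.
\end{rmk}

\section{One peak vs two peaks}\label{s:peaks}

In \cite{HNUW19} the second part of Assumption \ref{A:1} is phrased as $p$ having a
unique maximum. The proof there uses this to conclude that $p$ meets a level below
its maximum in exactly two points, so a single peak is what is meant. The same
condition is spelled out in \cite{AH22, EMS26}. Our formulation includes every $p$
with a unique local maximum, because a valley would have a local maximum on each
side. It also allows flat pieces.

One could ask whether a unique \textit{global} maximum is enough. It is not.

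\begin{prop}\label{p:peaks}
Let $\sigma^2=M=2$ and $\mu(x)=2(1-x)^++\eps(3-\eps x)$. For all small $\eps>0$, the
function $\mu$ satisfies the first part of Assumption \ref{A:1}, we have
$\mu(0)>\sigma^2/2$, and $p$ attains its global maximum at exactly one point.
Nevertheless, no threshold strategy is optimal.
\end{prop}

\section{The logistic case: $\mu(x)=\bar\mu-\kappa x$}\label{s:logistic}

Let $\kappa>0$ and $\bar\mu>\sigma^2/2$. Then $p$ is a parabola and Theorem
\ref{t:main} applies. Part (iii) shows that the yield $H(\eta)$ of $w_\eta$ has
exactly one maximizer, for every $M$. This is not new. Conjecture 4.1 of
\cite{HNUW19} makes the stronger assertion that $H$ has exactly one critical point,
and a proof of it is reported in \cite[Section 10.15.1]{S26}. Uniqueness of the
critical point is also proved, under the hypotheses of that paper, in
\cite[Section 5]{EMS26}.

The bound \eqref{e:bound} helps to locate the threshold. Suppose that
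$M\geq\ell:=\frac12(\bar\mu-\sigma^2/2)$. Under the constant rate $\ell$ the stationary
law is a gamma law with mean $\ell/\kappa$, so that $\rho^*\geq\ell^2/\kappa$, as in
\cite[Section 4]{HNUW19}. The inequality $p(x^*)\geq\ell^2/\kappa$ then reads
\[
\left|x^*-\frac{\bar\mu}{2\kappa}\right|\leq\frac{\sigma}{2\kappa}
\sqrt{\bar\mu-\frac{\sigma^2}{4}}.
\]
For weak noise, harvesting should thus begin near half the carrying capacity.

\section{Discussion and future research}\label{s:disc}

\subsection{What the proof uses}
Apart from It\^o's formula, Doob's inequality and basic real analysis, we use only
the classical description of the long-run behavior of an uncontrolled one
dimensional diffusion. The shape of $p$ enters once, to make the set $\{p>r\}$ an
interval. An optimal strategy exists because a continuous function of one variable
attains its maximum on a compact set.

The boundary point $0$ is the delicate part of the HJB approach, since the solution
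of that equation is unbounded there. Here it causes no difficulty. A strategy may
let occupation mass escape to $0$, but that mass produces nothing. For this reason
we never have to ask whether the population would survive constant harvesting at
rate $M$.

\subsection{Other yields and other constraints}
The identity between mean harvest and mean production is special to a linear yield.
We therefore do not reprove the results of \cite[Section 3]{HNUW19} on concave and
convex yield functions. It would be interesting to find a rearrangement for the
convex case. Another natural problem is to extend the argument to the
state-dependent quotas of \cite{EMS26}, which would give almost sure versions of the
results there.

\appendix

\section{Proofs}\label{a:proofs}

The hypotheses of Theorem \ref{t:main} are in force in this appendix. Integrals
without limits are over $\R_{++}$, with respect to Lebesgue measure unless another
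measure is shown.

For $v\in\UM$, the speed density (up to a constant factor) and the scale density of
$X$ are
\[
m_v(x):=\frac1{x^2}\exp\left(\frac2{\sigma^2}\int_1^x\frac{\mu(y)-v(y)}{y}\,dy\right),
\qquad s_v(x):=\frac1{x^2m_v(x)}.
\]
The multiples of $m_v$ are exactly the locally Lipschitz solutions of
\begin{equation}\label{e:ode}
\frac{\sigma^2}{2}(x^2m)'=(p-xv)\,m\quad\text{almost everywhere}.
\end{equation}
Since $\mu(x)\to-\infty$, the function $m_v$ decays faster than any power of $x$ at
infinity. In particular $\int_1^\infty s_v=\infty$, and the following classical
alternative applies (\cite[Proposition 5.5.22]{KS91}, \cite[Theorem 23.14]{K02}). If
$\int_0^1s_v<\infty$, then $X(t)\to0$ almost surely. Otherwise $X$ is recurrent, and
for each Borel $f\geq0$ with $\int fm_v<\infty$,
\begin{equation}\label{e:erg}
\lim_{T\to\infty}\frac1T\int_0^Tf(X(t))\,dt=\frac{\int fm_v}{\int m_v}
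\quad\text{almost surely},
\end{equation}
where the right side is $0$ if $\int m_v=\infty$.

Call $v$ \textit{persistent} if $\int m_v<\infty$, and set
\[
\rho_v:=\frac{\int p\,m_v}{\int m_v}\quad\text{for persistent $v$},
\qquad \rho^*:=\sup_{v\text{ persistent}}\rho_v .
\]
Proposition \ref{p:yield} identifies $\rho_v$ as the yield of $v$. Proposition
\ref{p:compare}, the main step, improves $v$ to a threshold strategy. Proposition
\ref{p:general} deals with strategies that are not Markov.

\begin{prop}\label{p:yield}
Under $v\in\UM$, the ratio $Y(T)/T$ converges almost surely to $\rho_v$ if $v$ is
persistent, and to $0$ otherwise. Every $w_\eta$ is persistent, and
$H(\eta):=\rho_{w_\eta}$ is positive and continuous on $\R_{++}$.
\end{prop}

\begin{proof}
Let $v$ be persistent. Then $x^2m_v(x)\to0$ along some sequence $x\to0$, and also as
$x\to\infty$. Integrating \eqref{e:ode}, and recalling that $p$ is bounded above, we
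get
\begin{equation}\label{e:balance}
\int p\,m_v=\int xv\,m_v\in[0,\infty).
\end{equation}
Since $m_v+s_v\geq2/x$, we have $\int_0^1s_v=\infty$. Now \eqref{e:erg} with
$f(x)=xv(x)$ gives $Y(T)/T\to\rho_v$.

If $v$ is not persistent and $\delta>0$, the time average of $X\mathbf 1_{\{X>\delta\}}$
tends to $0$ in both cases of the alternative. Hence $\limsup Y(T)/T\leq M\delta$, and
$\delta$ is arbitrary.

Since $\mu(0)>\sigma^2/2$, the density $m_0$ for $v\equiv0$ is $O(x^{\gamma-2})$ near $0$
for some $\gamma>1$. So $m_0$ is integrable, and so is $p\,m_0$ by \eqref{e:balance}. Up
to a constant factor, $m_{w_\eta}(x)$ equals $m_0(x)\min\{1,(\eta/x)^{2M/\sigma^2}\}$.
Therefore $w_\eta$ is persistent and $H$ is continuous, by dominated convergence. It
is positive by \eqref{e:balance}.
\end{proof}

\begin{prop}\label{p:compare}
Let $v$ be persistent, with $r:=\rho_v>0$. There is an $\eta\in\R_{++}$ such that
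$p(\eta)\geq r$ and $H(\eta)\geq r$, and such that $H(\eta)>r$ unless $v=w_\eta$ almost
everywhere.
\end{prop}

\begin{proof}
We have $\int(p-r)m_v=0$, while $p<r$ near $0$ and near $\infty$. As $p$ has a single
peak, $\{p>r\}$ is an interval $(a,b)$ with $0<a<b<\infty$. Since $0\leq v\leq M$, we
can define $\eta\in[a,b]$ by
\[
M\ln\frac b\eta=\int_a^b\frac{v(y)}y\,dy.
\]
Then $p(\eta)\geq r$. The density $m_{w_\eta}$ is a constant multiple of $Rm_v$, where
\[
R(x):=\exp\left(\frac2{\sigma^2}\int_a^x\frac{v(y)-w_\eta(y)}y\,dy\right).
\]
The function $R$ is nondecreasing on $(0,\eta]$ and nonincreasing on $[\eta,\infty)$, and
$R(a)=R(b)=1$ by the choice of $\eta$. Thus $R\geq1$ on $(a,b)$ and $R\leq1$ elsewhere,
so that
\[
(p-r)(R-1)\geq0\quad\text{on }\R_{++}.
\]
It follows that
\[
(H(\eta)-r)\int Rm_v=\int(p-r)Rm_v=\int(p-r)(R-1)m_v\geq0.
\]
If equality holds, then $R=1$ wherever $p\neq r$. In that case $R=1$ near $0$, near
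$\infty$ and, by continuity, at $\eta$. Being monotone on each side of $\eta$, the
function $R$ is then constant, which means that $v=w_\eta$ almost everywhere.
\end{proof}

\begin{prop}\label{p:general}
Under any admissible strategy $h$, almost surely $\limsup_{T\to\infty}Y(T)/T\leq\rho^*$.
\end{prop}

\begin{proof}
\textbf{Step 1: It\^o's formula.}
Write $\op_uf:=x(\mu(x)-u)f'+\frac12\sigma^2x^2f''$. Since $\mu(x)\to-\infty$, there is a
constant $K$ with $\op_ux^2\leq K-x^2$ for all $x>0$ and $u\in[0,M]$. By It\^o's formula
and localization, $\E\int_0^TX(t)^2\,dt\leq x_0^2+KT$.

Let $f\in C^2(\R_{++})$ have a bounded derivative, and put
$N(T):=\int_0^T\sigma Xf'(X)\,dB$. Doob's inequality gives
$\E\sum_{n\geq0}4^{-n}\sup_{T\leq2^n}N(T)^2<\infty$. So almost surely $N(T)=o(T)$, that is,
\[
f(X(T))=\int_0^T\op_{h(t)}f(X(t))\,dt+o(T).
\]
Taking $f(x)=x$ and using $X(T)>0$, we obtain
\begin{equation}\label{e:upper}
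Y(T)\leq\int_0^Tp(X(t))\,dt+o(T).
\end{equation}
Taking $f'=g\in C_c^1(\R_{++})$, so that $f$ is bounded, we obtain
\begin{equation}\label{e:test}
\int_0^T\Big[\tfrac12\sigma^2X^2g'(X)+\big(p(X)-Xh\big)g(X)\Big]dt=o(T).
\end{equation}
One null set serves for all $g$. Indeed, the functions $g$ supported in $[1/k,k]$ form
a separable space in the $C^1$ norm, and for them the integrand is bounded by a
constant times $\|g\|_{C^1}$.

\textbf{Step 2: passing to the limit along one path.}
Fix a path for which \eqref{e:upper} and \eqref{e:test} hold. Choose $T_n\to\infty$ along
which $Y(T)/T$ tends to its upper limit, and define measures on $\R_{++}$ by
\[
\pi_n:=\frac1{T_n}\int_0^{T_n}\delta_{X(t)}\,dt,\qquad
\nu_n:=\frac1{T_n}\int_0^{T_n}h(t)\,\delta_{X(t)}\,dt.
\]
Along a subsequence they converge vaguely, that is, against functions in
$C_c(\R_{++})$. The limits $\pi$ and $\nu$ satisfy $\pi(\R_{++})\leq1$ and
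$0\leq\nu\leq M\pi$, so $\nu=v\pi$ for some $v\in\UM$. (This $v$ depends on the path. It
will not be used as a control.) By \eqref{e:test},
\[
\frac{\sigma^2}2(x^2\pi)'=(p-xv)\,\pi
\]
in the sense of distributions on $\R_{++}$. The right side is a locally finite signed
measure, so $\pi$ has a locally bounded density. The right side is then a locally
bounded function, so this density is locally Lipschitz and solves \eqref{e:ode}. Hence
$\pi(dx)=c\,m_v(x)\,dx$ with $c\geq0$. Either $\pi=0$, or $v$ is persistent and
$\int p\,d\pi=\pi(\R_{++})\rho_v$. As $\rho^*>0$, in both cases $\int p\,d\pi\leq\rho^*$.

The positive part $p^+$ is continuous and tends to $0$ at both ends of $\R_{++}$, so
$\int p^+d\pi_n\to\int p^+d\pi$. The negative part $p^-$ is continuous and nonnegative, so
$\liminf\int p^-d\pi_n\geq\int p^-d\pi$. With \eqref{e:upper} this gives
\[
\limsup_{T\to\infty}\frac{Y(T)}T\leq\limsup_{n\to\infty}\int p\,d\pi_n
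\leq\int p\,d\pi\leq\rho^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The set $I:=\{p\geq H(1)\}$ is a compact subset of $\R_{++}$, because $H(1)>0$. By
Proposition \ref{p:compare}, every persistent $v$ with $\rho_v\geq H(1)$, including $w_1$,
satisfies $\rho_v\leq H(\eta)$ for some $\eta\in I$. Since $H$ is continuous,
\[
\rho^*=\max_{\eta\in I}H(\eta)=H(x^*)\quad\text{for some }x^*\in I.
\]
Parts (i) and (ii) now follow from Propositions \ref{p:yield} and \ref{p:general}.

Suppose that $v\in\UM$ has yield $\rho^*$. It is persistent by Proposition \ref{p:yield}.
By Proposition \ref{p:compare} it equals, almost everywhere, some $w_\eta$ with
$p(\eta)\geq\rho^*$. The choice $v=w_{x^*}$ gives \eqref{e:bound}.

For (iii) it remains to show that $\eta=x^*$. Put $m:=m_{w_\eta}$, $\tilde m:=m_{w_{x^*}}$
and
\[
u:=\frac{w_\eta m+w_{x^*}\tilde m}{m+\tilde m}\in\UM.
\]
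Adding the equations \eqref{e:ode} for $m$ and $\tilde m$ shows that $m+\tilde m$ is a
multiple of $m_u$. Hence $\rho_u=\rho^*$, and so $u$ is almost everywhere a threshold
strategy. But $0<u<M$ between $\eta$ and $x^*$. Therefore $\eta=x^*$.
\end{proof}

\section{One peak vs two peaks: proof}\label{a:peaks}

This appendix is not needed for Theorem \ref{t:main}. We may use Proposition
\ref{p:yield} and \eqref{e:balance}, as their proofs did not involve the single peak
condition.

\begin{proof}[Proof of Proposition \ref{p:peaks}]
The claims about $\mu$ are clear. With $y=\eps x$ we have $p(x)=2x(1-x)^++y(3-y)$. For
small $\eps$ the global maximum is $9/4$, attained only at $y=3/2$. We show that each
$w_\eta$ is beaten by another Markov strategy. All smallness conditions on $\eps$ below
are independent of $\eta$.

\noindent\textbf{Case 1:} $\eta\geq2$.
For any $\eta\geq1$ we have $m_{w_\eta}=q_\eps n_\eta$, where
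\[
q_\eps(x):=x^{3\eps}e^{-\eps^2(x-1)},\qquad
n_\eta(x):=\begin{cases}
e^{2(1-x)}&\mbox{if $x\leq1$},\\
x^{-2}&\mbox{if $1<x\leq\eta$},\\
\eta^2x^{-4}&\mbox{if $x>\eta$}.
\end{cases}
\]
As $\eps\to0$ we have $q_\eps\to1$ pointwise and $\sup q_\eps\leq(3/\eps)^{3\eps}\to1$. Also
$\int xw_\eta n_\eta=1$, and $n_\eta$ increases with $\eta$. By \eqref{e:balance} and
dominated convergence,
\[
\limsup_{\eps\to0}\,\sup_{\eta\geq2}H(\eta)\leq\frac1{\int n_2}<\frac1{\int n_1}
=\lim_{\eps\to0}H(1).
\]
So for small $\eps$ the strategy $w_1$ beats every $w_\eta$ with $\eta\geq2$.

\noindent\textbf{Case 2:} $\eta<2$.
Let $r:=H(\eta)$. We have $p(x)\leq\frac12+3\eps x$ and $x\leq2+\frac12xw_\eta(x)$. By
\eqref{e:balance} these give $r\leq\frac12+3\eps(2+\frac r2)$, so $r<1$ for small $\eps$.

Let $v$ equal $0$ on $J:=(\frac1{2\eps},\frac1\eps)\subset(2,\infty)$ and $w_\eta$ elsewhere.
The ratio $m_v/m_{w_\eta}$ equals $1$ to the left of $J$, lies in $[1,4]$ on $J$, and
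equals $4$ to the right of $J$. So $v$ is persistent. Since $p>1$ on $J$,
\[
\int(p-r)m_v=\int(p-r)(m_v-m_{w_\eta})\geq3\int_{1/\eps}^\infty(p-1)\,m_{w_\eta}\,dx.
\]
The last integral is a positive multiple of
\[
\int_1^\infty(3y-y^2-1)\,y^{3\eps-4}e^{-\eps y}\,dy,
\]
which tends to $\frac32-1-\frac13=\frac16$ as $\eps\to0$. Thus $\rho_v>r$ for small $\eps$.
\end{proof}

\end{document}
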